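\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\allowdisplaybreaks[1]
\title[The optimal Li-Yau exponent]{On the optimal exponent in Li-Yau and
Harnack estimates for fully nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the best time exponent in the global Harnack inequality for
$u_t=F(D^2u)$ on $\R^n$, where $F$ is positively homogeneous and uniformly
elliptic with constants $\lambda\leq\Lambda$. For $n\geq2$ we lower the known
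exponent $\frac{n\Lambda}{2\lambda}$ to
$\frac{(n-1)\Lambda+\lambda}{2\lambda}
+\frac{\Lambda-\lambda}{(n-1)\Lambda+3\lambda}$.
The first term is exact and the second is optimal up to an absolute factor,
for all dimensions $n\geq 2$ and all ellipticity constants. For $n=1$ the best
exponent of each operator equals the anomalous exponent of its self-similar
solution. We show that this identity fails in every dimension $n\geq2$, even
for concave operators. The estimates hold for all positive viscosity
solutions, without a growth condition.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A global Harnack inequality limits how fast a positive solution of a diffusion
equation can decay in time and in space. For the heat equation on $\R^n$, or on
a complete manifold with nonnegative Ricci curvature, Li and Yau~\cite{LY}
showed that $v=\log u$ satisfies $v_t-|\nabla v|^2+\frac n{2t}\geq0$, and hence
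\[
 u(x,t)\geq u(y,s)\left(\frac st\right)^{\frac n2}
 \exp\!\left(-\frac{d(x,y)^2}{4(t-s)}\right).
\]
The exponent $\frac n2$ is the decay rate of the Euclidean heat kernel.
Self-similar solutions also dictate the sharp constants for the porous medium
and $p$-heat equations, see Auchmuty and Bao~\cite{AB}, and for the normalized
$p$-heat equation, see Banerjee, Garofalo, and Mahmoudian~\cite{BGM}. Andrews,
Hauer, and Slegers~\cite{AHS1,AHS2} introduced a multi-point maximum principle
that proves inequalities of this kind without differentiating the equation.

This paper concerns the fully nonlinear equation
\begin{equation}\label{eq:main}
 u_t=F(D^2u).
\end{equation}
We call $F\colon\Sym(n)\to\R$ \emph{admissible} with constants
$0<\lambda\leq\Lambda$ if
\[
 F(qX)=qF(X),\qquad \lambda\tr Y\leq F(X+Y)-F(X)\leq\Lambda\tr Y
\]
for all $q\geq0$ and $X,Y\in\Sym(n)$ with $Y\geq0$. The smallest and largest
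admissible operators are the Pucci operators $\M^-$ and $\M^+$, the minimum and
maximum of $\tr(AX)$ over $\lambda I\leq A\leq\Lambda I$. Jeffres and
Li~\cite[Theorem~1.1]{JL} proved that positive viscosity solutions of
\eqref{eq:main} satisfy
\begin{equation}\label{eq:harnack}
 u(x,t)\geq u(y,s)\left(\frac st\right)^{\gamma}
 \exp\!\left(-\frac{d(x,y)^2}{4\lambda(t-s)}\right),\qquad 0<s<t<T,
\end{equation}
with $\gamma=\frac{n\Lambda}{2\lambda}$. Their result covers flat tori, and
solutions on $\R^n$ that are bounded and uniformly continuous on time strips.
They leave the optimality of the exponent open and point to the self-similar
solutions of Armstrong and Trokhimtchouk~\cite{AT}.

By \cite{AT}, there is a unique $\alpha(F)>0$, the \emph{anomalous exponent},
for which \eqref{eq:main} has a positive solution
$t^{-\alpha(F)}\phi(x/\sqrt t)$ with Gaussian decay. Moreover,
\[
 \alpha(F)\leq\alpha(\M^-),\qquad
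 \frac N2\leq\alpha(\M^-)\leq\frac{n\Lambda}{2\lambda},
 \qquad\text{where } N=1+(n-1)\frac\Lambda\lambda.
\]
Let $\gamma(F)$ be the least $\gamma$ such that \eqref{eq:harnack} holds for all
$T$ and all positive continuous viscosity solutions on $\R^n\times(0,T)$.
Evaluating the self-similar solution at $x=y=0$ gives
\begin{equation}\label{eq:trivial}
 \gamma(F)\geq\alpha(F).
\end{equation}
The classical cases suggest equality in \eqref{eq:trivial}, or at least that
$\alpha(\M^-)$ is a valid exponent for every $F$. We decide both questions, and
we determine $\sup_F\gamma(F)$ up to an additive error $O(\frac1n)$ that is
uniform in the ellipticity constants.

We begin with the upper bound. Differential inequalities for $\log u$ are
required to hold for every $C^1$ function touching from below.

\begin{theorem}\label{thm:upper}
Let $M$ be $\R^n$ or a flat torus of dimension $n\geq2$, and let $F$ be
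admissible. Every positive continuous viscosity solution of \eqref{eq:main} on
$M\times(0,T)$ satisfies \eqref{eq:harnack} with
\begin{equation}\label{eq:exponent}
 \gamma=\frac{(n-1)\Lambda+\lambda}{2\lambda}
        +\frac{\Lambda-\lambda}{(n-1)\Lambda+3\lambda}.
\end{equation}
Moreover, $v=\log u$ satisfies
\begin{equation}\label{eq:differential}
 v_t-\lambda|Dv|^2+\frac\gamma t\geq0.
\end{equation}
\end{theorem}

No boundedness or uniform continuity is assumed. The exponent of \cite{JL}
exceeds $\frac N2$ by $\frac{\Lambda-\lambda}{2\lambda}$, which is unbounded.
The excess in \eqref{eq:exponent} is at most half of this and is always less
than $\frac1{n-1}$. The next theorem shows that it has the correct order
throughout the range of parameters.

\begin{theorem}\label{thm:lower}
There are absolute constants $c>0$ and $N_0$ with the following property. For
every $n\geq2$ and $0<\lambda<\Lambda$, some concave admissible operator $F$
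satisfies
\begin{equation}\label{eq:lower}
 \gamma(F)\geq\frac{(n-1)\Lambda+\lambda}{2\lambda}
              +c\,\frac{\Lambda-\lambda}{n\Lambda}.
\end{equation}
If $N\geq N_0$, then $\gamma(F)>\alpha(\M^-)\geq\alpha(F)$ for this operator.
\end{theorem}

Together, the two theorems give
\[
 c\,\frac{\Lambda-\lambda}{n\Lambda}\leq\sup_F\gamma(F)-\frac N2
 \leq2\,\frac{\Lambda-\lambda}{n\Lambda}\qquad(n\geq2).
\]
The condition $N\geq N_0$ holds in each dimension $n\geq2$ when
$\Lambda/\lambda$ is large, and for all $\lambda<\Lambda$ when $n$ is large. In
these cases the best Harnack exponent of the class is larger than the anomalous
exponent of every operator in it. We do not find the exact value of
$\sup_F\gamma(F)$ for $n\geq2$, nor decide whether
$\gamma(\M^-)=\alpha(\M^-)$ there.

For $n=1$, equation \eqref{eq:main} is the Barenblatt equation of elasto-plastic
filtration, studied by Kamin, Peletier, and V\'azquez~\cite{KPV}. Here the answer
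is exact for each operator.

\begin{theorem}\label{thm:one}
If $n=1$ and $F$ is admissible, then $\gamma(F)=\alpha(F)$. Thus every positive
continuous viscosity solution on $\R\times(0,T)$ satisfies \eqref{eq:harnack}
and \eqref{eq:differential} with $\gamma=\alpha(F)$. Moreover,
$\alpha(F)\leq\frac12+\frac\pi4\sqrt{\Lambda/\lambda}$.
\end{theorem}

The upper bounds use the comparison at two independent times from
\cite{AHS1,JL}, and the Pucci comparison of scaled Hessians from \cite{JL}. The
new point is the cost. We replace the quadratic cost by the Legendre transform
of a nonquadratic Hamiltonian, which is more convex at small gradients. In one
dimension the Hamiltonian is read off from the self-similar solution, in the
spirit of the comparison with families of special solutions of Galaktionov and
V\'azquez~\cite{GV}. For the lower bound we start from an operator for which a
Gaussian attains equality in \eqref{eq:differential} with $\gamma=\frac N2$ at
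every point. We modify it anisotropically on negative definite matrices. This
has little effect on the decay rate, but it creates a dip in the solution away
from its center, and the Harnack inequality detects the dip.

Section~\ref{sec:prelim} collects the viscosity tools and removes the growth
condition. Section~\ref{sec:upper} proves a general comparison and
Theorem~\ref{thm:upper}. Section~\ref{sec:one} treats dimension one.
Section~\ref{sec:pucci} estimates $\alpha(\M^-)$, and Section~\ref{sec:lower}
proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

After rescaling time, we assume from now on that
\[
 \lambda=1,\qquad\Lambda=\kappa\geq1,\qquad N=1+(n-1)\kappa.
\]
We write $a_\pm=\max\{\pm a,0\}$ and use the operator norm on matrices.
Admissibility gives $\M^-(X-Y)\leq F(X)-F(Y)\leq\M^+(X-Y)$.

\subsection{Viscosity solutions}

Solutions, subsolutions, and supersolutions are continuous and are understood in
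the viscosity sense. We use the following standard facts; see \cite{CIL,IS,Wang}.
The Cauchy problem with bounded uniformly continuous data has a unique bounded
solution. The difference of a subsolution and a supersolution of \eqref{eq:main}
is a subsolution of $z_t=\M^+(D^2z)$. A locally $C^{1,1}$ function that satisfies
the subsolution or supersolution inequality almost everywhere satisfies it in
the viscosity sense. Finally, by the Krylov-Safonov inequality, positive
solutions on $\R^n\times(0,T)$ obey
\begin{equation}\label{eq:KS}
 u(y,t)\leq C(n,\kappa)\,u(x,t+r^2)
 \qquad\text{if }|x-y|\leq r\text{ and }r^2<t<T-r^2.
\end{equation}

If $u>0$ solves \eqref{eq:main}, then $v=\log u$ solves
$v_t=F(D^2v+Dv\otimes Dv)$. Inequality \eqref{eq:harnack} implies
\eqref{eq:differential}: if $\varphi$ touches $v$ from below at $(x,t)$, take
$y=x+2(t-s)D\varphi(x,t)$, divide the logarithm of \eqref{eq:harnack} by $t-s$,
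and let $s\uparrow t$. Also, \eqref{eq:harnack} on a torus follows by lifting to
$\R^n$. It therefore suffices to estimate $\gamma(F)$.

We need the following consequence of \cite[Theorem~3.2]{CIL}.

\begin{lemma}[{\cite[Lemma~2.1]{JL}}]\label{lem:jets}
Let $v$ be continuous, and suppose that $v(x,t)-v(y,s)+\psi(x,t,y,s)$ has an
interior local minimum near which $\psi$ is $C^2$. For every $\rho>0$ there are
$X,Y\in\Sym(n)$ such that, at the minimum,
\begin{gather*}
 (-\psi_t,-D_x\psi,X)\in\overline{\mathcal P}^{2,-}v(x,t),\qquad
 (\psi_s,D_y\psi,Y)\in\overline{\mathcal P}^{2,+}v(y,s),\\
 \begin{pmatrix}-X&0\\0&Y\end{pmatrix}\leq D^2_{x,y}\psi+\rho I_{2n}.
\end{gather*}
\end{lemma}

\subsection{Reduction to periodic solutions}

The next two lemmas adapt the classical route to uniqueness of positive
solutions of linear equations, a result that goes back to Widder~\cite{Widder}.

\begin{lemma}\label{lem:growth}
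Let $z_k\in C(\R^n\times[a,b])$ be subsolutions of $z_t=\M^+(D^2z)$ with
$z_k\leq Be^{B|x|^2}$ for a fixed $B>0$. If $(z_k)_+(\cdot,a)\to0$ locally
uniformly, then $(z_k)_+\to0$ locally uniformly on $\R^n\times[a,b]$.
\end{lemma}

\begin{proof}
Put $\tau=\frac1{8\kappa B}$ and
\[
 \Theta(x,t)=(a+\tau-t)^{-\frac n2}
             \exp\frac{|x|^2}{4\kappa(a+\tau-t)}.
\]
This function is convex in $x$, so $\Theta_t=\kappa\Delta\Theta=\M^+(D^2\Theta)$,
and it grows at least like $e^{2B|x|^2}$. Given $\varepsilon>0$, the maximum
principle on a large cylinder gives $z_k\leq\varepsilon\Theta$ for
$a\leq t\leq\min\{a+\frac\tau2,b\}$ and all large $k$. This proves the claim on
that interval. Finitely many repetitions cover $[a,b]$.
\end{proof}

For a constant sequence, the lemma is a comparison principle.

\begin{lemma}\label{lem:periodic}
Suppose that \eqref{eq:harnack} holds for all spatially periodic solutions that
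are positive and continuous on a closed strip $\R^n\times[0,T]$. Then
$\gamma(F)\leq\gamma$.
\end{lemma}

\begin{proof}
Let $u>0$ be any solution on $\R^n\times(0,T)$. Fix $0<a<b<T$ and
$0<\tau<\min\{a,T-b\}$. For $t\in[a,b]$, apply \eqref{eq:KS} along the segment
from $(x,t)$ to $(0,t+\tau)$, divided into $1+\lfloor|x|^2/\tau\rfloor$ equal
steps. This gives $u\leq Be^{B|x|^2}$ on $\R^n\times[a,b]$ for some $B$.

Choose continuous compactly supported functions $0\leq g_k\leq u(\cdot,a)$ that
converge locally uniformly to $u(\cdot,a)$. Let $u_k$ be the bounded solution
with $u_k(\cdot,a)=g_k$. Lemma~\ref{lem:growth} gives first $0\leq u_k\leq u$,
and then $u_k\to u$ on $\R^n\times[a,b]$. For fixed $k$ and large $L$, the
solutions with data $\frac1L+\sum_{j\in\mathbb Z^n}g_k(\cdot+Lj)$ are periodic,
positive, and uniformly bounded. By the same lemma they converge to $u_k$ as
$L\to\infty$. Hence $u$ satisfies \eqref{eq:harnack} for $a<s<t<b$, with
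$\frac{s-a}{t-a}$ in place of $\frac st$. Let $a\downarrow0$ and $b\uparrow T$.
\end{proof}

\section{Comparison with a nonquadratic cost}\label{sec:upper}

Let $h\in C^1(\R^n)$ be radial, and $C^2$ off at most one sphere
$\{|p|=p_0\}$ with $p_0>0$. Assume that on bounded sets $D^2h$ lies between two
positive multiples of $I$, and that
\begin{equation}\label{eq:h-bounds}
 |p|^2-\gamma\leq h(p)\leq B|p|^2-\frac1B
\end{equation}
for some $\gamma,B>0$. Set
\[
 H(p,t)=\frac{h(\sqrt t\,p)}t,\qquad K(p,s,t)=\int_s^tH(p,\tau)\,d\tau.
\]
By dominated convergence, $K$ is $C^2$ for $0<s<t$, and
$K_{pp}=\int_s^tD^2h(\sqrt\tau\,p)\,d\tau>0$.

\begin{proposition}\label{prop:comparison}
Suppose that for each $p\in\R^n$ and $0<s<t$ there are numbers
$\chi_s,\chi_t>0$ such that, for all $X,Y\in\Sym(n)$, the inequalities
\begin{equation}\label{eq:propagation}
 \chi_t^2X-\chi_s^2Y\geq-(\chi_t-\chi_s)^2K_{pp}^{-1},\qquad
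 F(Y+p\otimes p)\geq H(p,s)
\end{equation}
imply $F(X+p\otimes p)\geq H(p,t)$. Then $\gamma(F)\leq\gamma$.
\end{proposition}

\begin{proof}
Define $\psi(z,s,t)=\max_p\{-\langle p,z\rangle-K(p,s,t)\}$. The maximizer $p$ is
unique and is a $C^1$ function of $(z,s,t)$, by the implicit function theorem.
Thus $\psi$ is $C^2$, with
\[
 \psi_z=-p,\quad\psi_{zz}=K_{pp}^{-1},\quad
 \psi_t=-H(p,t),\quad\psi_s=H(p,s).
\]
By \eqref{eq:h-bounds},
\begin{equation}\label{eq:psi-bounds}
 \frac{|z|^2}{4B(t-s)}+\frac1B\log\frac ts\leq\psi(z,s,t)
 \leq\frac{|z|^2}{4(t-s)}+\gamma\log\frac ts.
\end{equation}
Let $u=e^v$ be a periodic solution as in Lemma~\ref{lem:periodic}. By the upper
bound in \eqref{eq:psi-bounds}, it suffices to prove, for each $\varepsilon>0$,
that
\[
 Z=v(x,t)-v(y,s)+\psi(x-y,s,t)+\frac\varepsilon{T-t}\geq0
 \qquad\text{for }0<s<t<T.
\]

Suppose not. On a sublevel set $\{Z\leq-\eta\}$ with $\eta>0$, the quantities
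$\frac{|x-y|^2}{t-s}$, $\frac ts$, and $\frac1{T-t}$ are bounded by
\eqref{eq:psi-bounds}. Uniform continuity of $v$ then keeps $t-s$, and hence $s$,
away from zero. By periodicity, $Z$ attains an interior minimum. At this point
Lemma~\ref{lem:jets} provides $X,Y$ with
\[
 F(X+p\otimes p)\leq H(p,t)-\frac\varepsilon{(T-t)^2},\qquad
 F(Y+p\otimes p)\geq H(p,s).
\]
Evaluate its matrix inequality on the vectors $(\chi_te,\chi_se)$, $e\in\R^n$.
This shows that $X+\rho'I$ and $Y$ satisfy \eqref{eq:propagation}, where
$\rho'=\rho(1+\chi_s^2/\chi_t^2)$. Consequently,
\[
 H(p,t)\leq F(X+\rho'I+p\otimes p)
 \leq H(p,t)-\frac\varepsilon{(T-t)^2}+n\kappa\rho'.
\]
The minimum point does not depend on $\rho$, so $\rho\downarrow0$ gives a
contradiction.
\end{proof}

For $n\geq2$ we use an explicit Hamiltonian.

\begin{lemma}\label{lem:hamiltonian}
Let $n\geq2$, $\beta=\frac{\kappa-1}{N+2}$, and
\[
 h(p)=|p|^2-\frac N2-\frac\beta{1+|p|^2}.
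\]
Then $D^2h\geq\frac32I$ and
\begin{equation}\label{eq:h-inequality}
 h+\tfrac12\langle p,Dh\rangle+\M^+\bigl((D^2h)^{-1}-2p\otimes p\bigr)\leq0.
\end{equation}
\end{lemma}

\begin{proof}
Note that $0\leq\beta<1$ and $N\geq2$. Put $\sigma=|p|^2$,
$j=\frac1{1+\sigma}$, and
\[
 \ell=\beta j^2,\qquad
 m=\beta j^2(4j-3)=\beta\,\frac{1-3\sigma}{(1+\sigma)^3}\geq-\frac14.
\]
The tangential and radial eigenvalues of $D^2h$ are $2(1+\ell)$ and $2(1+m)$,
and $h+\frac12\langle p,Dh\rangle=2\sigma-\frac N2-\ell$. Thus
\eqref{eq:h-inequality} is equivalent to
\begin{equation}\label{eq:scalar}
 \frac{N-1}{1+\ell}+\frac a{1+m}-2\ell\leq N+4(a-1)\sigma
 \qquad\text{for }a=1\text{ and }a=\kappa.
\end{equation}

Let $a=1$. The inequality is clear if $m\geq0$. If $m<0$, then $j<\frac34$ and
\[
 (3-\ell)(1+m)\geq3-\ell+3m=3-\ell(10-12j)\geq3-4j,
\]
because $\ell\leq j^2$ and $j(10-12j)\leq4$. Therefore
\[
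 \frac{-m}{1+m}=\frac{\ell(3-4j)}{1+m}\leq\ell(3-\ell)
 \leq\frac{(N-1)\ell}{1+\ell}+2\ell,
\]
which is \eqref{eq:scalar}.

Let $a=\kappa$. If $\sigma\geq\frac13$, then
$\frac1{1+m}\leq\frac43\leq4\sigma$, and the claim follows from the case $a=1$.
If $\sigma\leq\frac13$, then $0\leq m\leq\ell\leq\beta$, with
$\beta-\ell\leq2\beta\sigma$ and $\beta-m\leq6\beta\sigma$. The left-hand side
of \eqref{eq:scalar} is then at most
\[
 \frac{n\kappa}{1+\beta}-2\beta
 +\beta\sigma\left(\frac{(2n+4)\kappa}{1+\beta}+4\right).
\]
The choice of $\beta$ gives $\frac{n\kappa}{1+\beta}=N+\frac{2\beta}{1+\beta}$.
Since $2n+4\leq4n$ and $\frac{2\beta}{1+\beta}\leq1$, the last display is at most
$N+4(N+2)\beta\sigma=N+4(\kappa-1)\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The function in Lemma~\ref{lem:hamiltonian} satisfies \eqref{eq:h-bounds} with
$\gamma=\frac N2+\beta$, which is \eqref{eq:exponent}. We apply
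Proposition~\ref{prop:comparison} with $\chi_s=s$ and $\chi_t=t$. Assume
\eqref{eq:propagation}, and write $q=\sqrt\tau\,p$. Convexity of matrix inversion
gives $(t-s)^2K_{pp}^{-1}\leq\int_s^tD^2h(q)^{-1}\,d\tau$. By the homogeneity of
$F$, the monotonicity and subadditivity of $\M^+$, and \eqref{eq:h-inequality},
\begin{align*}
 t^2F(X+p\otimes p)-s^2F(Y+p\otimes p)
 &\geq-\int_s^t\M^+\bigl(D^2h(q)^{-1}-2q\otimes q\bigr)\,d\tau\\
 &\geq\int_s^t\Bigl(h(q)+\tfrac12\langle q,Dh(q)\rangle\Bigr)\,d\tau\\
 &=t^2H(p,t)-s^2H(p,s).
\end{align*}
Hence $F(X+p\otimes p)\geq H(p,t)$, as required.
\end{proof}

\section{Equations in one space dimension}\label{sec:one}

We now choose $h$ so that the logarithm of the self-similar solution satisfies
$v_t=H(v_x,t)$ identically.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Write $F(X)=aX_+-bX_-$ with $a,b\in[1,\kappa]$, and let $\alpha=\alpha(F)$. The
profile $\phi$ is even, since it is unique up to a factor, and it is $C^2$,
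since $F$ is convex or concave \cite[Section~3]{AT}. The function
$g=-\phi'/\phi$ satisfies
\begin{equation}\label{eq:riccati}
 g'=g^2-F^{-1}\Bigl(\frac{rg}2-\alpha\Bigr),\qquad g(0)=0.
\end{equation}
It is not bounded above on $[0,\infty)$, by the Gaussian decay of $\phi$. We have
$g'(0)=\alpha/b>0$. For fixed $g>0$, the right-hand side of \eqref{eq:riccati}
decreases in $r$. A first positive zero $r_1$ of $g'$ would therefore force
$g\leq g(r_1)$ on $[r_1,\infty)$, which is impossible. Thus $g'>0$, and $g$ is an
odd diffeomorphism of $\R$. Define even functions $h$ and $y$ of $p=g(r)$ by
\[
 h(p)=\frac{rp}2-\alpha,\qquad y(p)=g'(r)=p^2-F^{-1}(h(p))>0.
\]
Let $p_0=g(r_0)$ be the unique positive zero of $h$.

\smallskip\noindent\emph{Convexity.}
We have $h'=\frac r2+\frac p{2y}$. Put $E=\frac12ph'-h$, and let $c=b$ for
$|p|<p_0$ and $c=a$ for $|p|>p_0$. Away from $\pm p_0$, differentiation gives
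\begin{equation}\label{eq:h-second}
 h''=\frac{y-\frac12py'}{y^2}=\frac E{cy^2},\qquad
 E'=\frac p{2cy^2}E-\frac{h'}2.
\end{equation}
If $E(p_1)\leq0$ for some $p_1>0$, then $E\leq0$ on $[p_1,\infty)$. Then $h'$ is
bounded above, contrary to $h'\geq\frac r2$. As $E(0)=\alpha$, the continuous
function $E$ is positive. Hence $h''$ is locally bounded between positive
constants.

\smallskip\noindent\emph{The bounds on $h$.}
We claim that $g\leq\frac r2$ for $r\geq0$. The function $d_c=g-\frac r{2c}$
satisfies
\[
 d_c'=g\,d_c+\frac{\alpha-\frac12}c,
\]
with $c=b$ on $[0,r_0]$ and $c=a$ on $[r_0,\infty)$. The numbers $d_a$ and $d_a'$
cannot both be positive at a point of $[r_0,\infty)$. Otherwise both would
increase from there on, and $d_a'\geq d_a^2-\frac12$ would cause blow-up at a
finite $r$.

If $\alpha\geq\frac12$, it follows that $d_a\leq0$ on $[r_0,\infty)$. On
$[0,r_0]$ the function $d_b$ is nonnegative and nondecreasing, so $g$ is convex
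there and the bound at $r_0$ extends to $[0,r_0]$. If $\alpha<\frac12$, then
$d_b\leq0$ on $[0,r_0]$. On $[r_0,\infty)$ we have $d_a'\leq0$, since $d_a'>0$
would imply $d_a>0$. Thus $g'\leq\frac12$ there, and the claim holds in both
cases.

The claim gives $h(p)\geq p^2-\alpha$. Also $h=F(p^2-y)\leq\kappa p^2$ and
$h(0)<0$. Hence \eqref{eq:h-bounds} holds with $\gamma=\alpha$ and some $B$.

\smallskip\noindent\emph{The comparison.}
For fixed $p$, let $\chi_\tau=\tau/y(\sqrt\tau\,p)$. By \eqref{eq:h-second},
$\partial_\tau\chi_\tau=h''(\sqrt\tau\,p)$ for all but at most one $\tau$, so
$\chi_t-\chi_s=K_{pp}$. The first inequality in \eqref{eq:propagation} becomes
\[
 \chi_t^2\Bigl(X+\frac1{\chi_t}\Bigr)\geq\chi_s^2\Bigl(Y+\frac1{\chi_s}\Bigr).
\]
By the definition of $y$, the inequality $F(X+p^2)\geq H(p,\tau)$ is equivalent to
$X\geq-1/\chi_\tau$. Proposition~\ref{prop:comparison} therefore gives
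$\gamma(F)\leq\alpha$, and \eqref{eq:trivial} gives equality.

Finally, suppose that $\alpha>\frac12$. On $[0,r_0]$, convexity gives
$g\geq\alpha r/b$, and hence $g'\geq(1-\frac1{2\alpha})g^2+\frac\alpha b$.
Integration yields $r_0^2\leq\frac{\pi^2b}{4(\alpha-1/2)}$. Since
$4\alpha=2r_0g(r_0)\leq r_0^2$, we obtain
$\alpha(\alpha-\frac12)\leq\frac{\pi^2\kappa}{16}$, which implies the stated
bound.
\end{proof}

\section{The anomalous exponent of the Pucci operator}\label{sec:pucci}

In the remaining sections, $n\geq2$, $\kappa>1$, and
$\nu=\frac{\kappa-1}{n\kappa}<\frac12$. We show that $\alpha(\M^-)-\frac N2$ is
comparable to $\nu$ for bounded $N$, but is much smaller for large $N$.

\begin{proposition}\label{prop:pucci}
We have $\alpha(\M^-)\geq\frac N2+\frac\nu4(8N)^{-N}$. If $N\geq10$, then
$\alpha(\M^-)\leq\frac N2+\frac{100\nu}N$.
\end{proposition}

\begin{proof}
Let $\rho\colon[0,\infty)\to[0,\frac12]$ be Lipschitz. Put $r=|x|/\sqrt t$,
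$\sigma=r^2$, and $U=t^{-a}\phi(r)$, where $\phi>0$ and
$-\phi'/\phi=\frac r2(1-\rho(\sigma))$. Almost everywhere,
\[
 \frac tU\bigl(U_t-\M^-(D^2U)\bigr)=\frac N2-a+S,
\]
where
\begin{align*}
 S&=\frac\sigma4\rho(1-\rho)-\frac N2\rho-\sigma\rho'+(\kappa-1)J_+,\\
 J&=-\frac{\phi''}\phi=\frac{1-\rho}2-\sigma\rho'-\frac\sigma4(1-\rho)^2.
\end{align*}
By \cite[Theorem~1.2]{AT}, a bounded solution of $u_t=\M^-(D^2u)$ with positive
data of Gaussian decay satisfies $t^{\alpha(\M^-)}u(0,t)\to c\in(0,\infty)$.
Comparing the solution with data $U(\cdot,1)$ with $U$, we obtain
\[
 \operatorname*{ess\,inf}S\leq\alpha(\M^-)-\frac N2\leq\operatorname*{ess\,sup}S.
\]

For the lower bound, let $4\rho/\nu$ equal $1$, $\sigma^{-N}$, and
$(8N)^{1-N}/\sigma$ on $[0,1]$, $[1,8N]$, and $[8N,\infty)$, respectively. On the
first interval, $J\geq\frac15$ and $\frac N2\rho\leq\frac{\kappa-1}8$, so
$S\geq\frac3{20}\nu$. On the second, $S\geq\frac N2\rho$. On the third,
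$S\geq\frac\sigma{16}\rho$. Each bound is at least $\frac\nu4(8N)^{-N}$.

For the upper bound, take $\rho=\nu\min\{1,(20/\sigma)^2\}$, and note that
$(\kappa-1)(1-\nu)=N\nu$. Let $\sigma<20$. If $J\leq0$, then
$S\leq\nu(5-\frac N2)\leq0$. If $J>0$, then
$S=\frac\sigma4\nu(1-\nu)(1-N)\leq0$. For $\sigma>20$, we have
$J\leq\frac54-\frac\sigma{16}\leq0$, so $S\leq\rho(\frac\sigma4+2-\frac N2)$. This
is nonpositive for $\sigma\leq N$, and at most $100\nu/\sigma$ for $\sigma>N$.
\end{proof}

\section{Anisotropic operators and the lower bound}\label{sec:lower}

In this section $C$ and $c$ denote absolute positive constants. We use the
variables
\[
 \xi=\frac x{\sqrt t}=r\omega,\quad|\omega|=1,\quad\sigma=r^2,
 \qquad\text{and set}\qquad\mu=\frac{\kappa-1}{N-1}\in[\nu,1).
\]
The first coordinate vector is denoted by $\mathbf e$.

\subsection{The operator}

For $0<\delta<1$, define $F_\delta(X)=\kappa\tr X-(\kappa-1)\Psi(X)$, where
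\[
 \Psi(X)=\max_{|e|=1}\bigl\{\langle Xe,e\rangle
                  +\delta e_1^4\langle Xe,e\rangle_-\bigr\}.
\]
Thus $F_\delta(X)$ is the minimum of $\tr(AX)$ over the matrices
$A=\kappa I-(\kappa-1)\vartheta\,e\otimes e$ with $|e|=1$ and
$1-\delta e_1^4\leq\vartheta\leq1$. In particular, $F_\delta$ is concave and
admissible. The function $\Psi$ is $1$-Lipschitz, and it equals the largest
eigenvalue of $X$ whenever that eigenvalue is nonnegative.

Let $G=t^{-N/2}e^{-\sigma/4}$ and $X_0(\xi)=\frac14\xi\otimes\xi-\frac12I$. For
$U=Ge^{-w(\xi,t)}$, we have $tD_x^2U/U=X$, where
\[
 X=X_0(\xi+2Dw)-D^2w
\]
and the derivatives of $w$ are taken in the variables $(\xi,t)$. The residual
$\mathcal R[w]=\frac tU(U_t-F_\delta(D_x^2U))$ is
\begin{equation}\label{eq:residual}
\begin{split}
 \mathcal R[w]={}&-tw_t+\kappa\Delta w-\tfrac12\langle\xi,Dw\rangle-|Dw|^2\\
 &+(\kappa-1)\bigl(\Psi(X)-\tfrac14|\xi+2Dw|^2+\tfrac12\bigr).
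\end{split}
\end{equation}
Let $\mathcal T=\Delta-\partial_r^2=2(n-1)\partial_\sigma+\sigma^{-1}\Delta_{S^{n-1}}$,
and let $D^\perp w$ be the tangential part of $Dw$. If $w_t=0$, then
\eqref{eq:residual} can be written as
\begin{equation}\label{eq:residual-polar}
\begin{split}
 \mathcal R[w]&=\kappa\mathcal Tw
   +(\kappa-1)\bigl(\Psi(X)-\langle X\omega,\omega\rangle\bigr)+Q[w],\\
 Q[w]&=w_{rr}-\tfrac r2w_r-w_r^2-\kappa|D^\perp w|^2.
\end{split}
\end{equation}
To first order in $\delta$, the middle term is a source proportional to
\[
 f(\xi)=\tfrac14\omega_1^4(2-\sigma)_+.
\]

\begin{lemma}\label{lem:expansion}
Let $0<\sigma\leq3$ and $X=X_0(\xi)+\delta(Y+kI)$, with $Y\in\Sym(n)$ and
$k\in\R$. Then
\begin{multline*}
 \left|\frac{\Psi(X)-\langle X\omega,\omega\rangle}\delta-f(\xi)\right|\\
 \leq\delta(\|Y\|+|k|)
 +C\min\left\{1+\|Y\|,\frac{\delta(1+\|Y\|)^2}\sigma\right\}.
\end{multline*}
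\end{lemma}

\begin{proof}
Replacing $\langle Xe,e\rangle_-$ by $\langle X_0e,e\rangle_-$ in the definition
of $\Psi$ changes it by at most $\delta^2(\|Y\|+|k|)$. The resulting function of
$e$ is even and equals $\langle X\omega,\omega\rangle+\delta f$ at $e=\omega$. If
$\langle e,\omega\rangle\geq0$ and $d=|e-\omega|$, then
$1-\langle e,\omega\rangle^2\geq d^2/2$. Hence its value at $e$ exceeds its value
at $\omega$ by at most $C\delta(1+\|Y\|)d-\sigma d^2/8$. Maximize over
$0\leq d\leq2$.
\end{proof}

\subsection{The linearized problem}

Although $f$ is nonincreasing along every ray, its potential is not. This is the
source of the lower bound.

\begin{lemma}\label{lem:W}
There is $W\in C^{1,1}(\R^n)$, supported in $\{\sigma\leq2\}$, such that
\[
 \mathcal TW=-(n-1)f,\qquad|W|+|DW|+\|D^2W\|\leq C
\]
almost everywhere. Moreover, for $\xi_*=\mathbf e/\sqrt{10}$, there are absolute
constants $c_0>0$ and $\theta\in(0,1)$ with
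\begin{equation}\label{eq:gain}
 W(\xi_*)-W(\theta\xi_*)\geq c_0.
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega_1^4=Y_0+Y_1+Y_2$, where
\begin{gather*}
 Y_0=\frac3{n(n+2)},\qquad Y_1=\frac6{n+4}\Bigl(\omega_1^2-\frac1n\Bigr),\\
 Y_2=\omega_1^4-\frac6{n+4}\omega_1^2+\frac3{(n+2)(n+4)}.
\end{gather*}
These are spherical harmonics, and $-\Delta_{S^{n-1}}Y_j=2(n-1)m_jY_j$ with
$m_0=0$, $m_1=\frac n{n-1}\in(1,2]$, and $m_2=\frac{2(n+2)}{n-1}\in(2,8]$. Set
\begin{equation}\label{eq:W}
 W=\sum_{j=0}^2b_j(\sigma)Y_j(\omega),\qquad
 b_j(\sigma)=\frac18\int_\sigma^\infty(2-\tau)_+
              \Bigl(\frac\sigma\tau\Bigr)^{m_j}d\tau.
\end{equation}
The identity $b_j'=m_jb_j/\sigma-\frac18(2-\sigma)_+$ gives the equation for $W$.
We have $b_0=\frac1{16}(2-\sigma)_+^2$. For $j=1,2$, we have
$0\leq b_j\leq\frac\sigma{4(m_j-1)}$, and the same identity yields
\[
 \frac{b_j}\sigma+|b_j'|+\sigma|b_j''|\leq\frac C{m_j-1}.
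\]
The factor $\frac1{m_1-1}=n-1$ is offset by the coefficient $\frac6{n+4}$ in
$Y_1$. As functions of $\xi$, both $\omega_1^2$ and $\omega_1^4$ have gradient at
most $C/r$ and Hessian norm at most $C/r^2$. The regularity and the bounds
follow.

For $\sigma=\frac1{10}$, we have $8(b_0(0)-b_0(\sigma))\leq2\sigma$, and
\[
 \frac{8b_1}\sigma\geq\int_1^{20}\Bigl(2-\frac\tau{10}\Bigr)\frac{d\tau}{\tau^2}
 \geq\frac32,\qquad
 \frac{8b_2}\sigma\geq\int_1^\infty\Bigl(2-\frac\tau{10}\Bigr)\frac{d\tau}{\tau^8}
 \geq\frac14.
\]
Also $Y_1(\mathbf e)=\frac{6(n-1)}{n(n+4)}\geq\frac43Y_0$ and
$Y_2(\mathbf e)=\frac{n^2-1}{(n+2)(n+4)}\geq\frac18$. Hence
$W(\xi_*)-W(0)\geq\frac1{2560}$. The gradient bound gives \eqref{eq:gain} for a
small absolute $\theta$.
\end{proof}

\subsection{Passage to the nonlinear equation}

\begin{proposition}\label{prop:solution}
There are absolute constants $\delta\in(0,1)$ and $N_1$ with the following
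property. If $N\geq N_1$ and $t_*=N^2/\mu$, then $u_t=F_\delta(D^2u)$ has a
positive solution $u=Ge^{-w_u(\xi,t)}$ on $\R^n\times(1,\infty)$ such that
\begin{equation}\label{eq:dip}
 w_u(\xi_*,t_*)-w_u(\theta\xi_*,\theta^2t_*)\geq\tfrac12c_0\delta\mu.
\end{equation}
\end{proposition}

\begin{proof}
We distinguish two cases. Each argument applies to any sufficiently small fixed
$\delta$, provided that $N$ is large.

\smallskip\noindent\emph{Case 1: $\kappa-1\geq n^{-2}$.}
We construct barriers. For constants $L\geq1$ and $\varepsilon>0$ with
$L\varepsilon\leq1$ and $L\delta\leq1$, set
\begin{gather*}
 \zeta(\sigma)=L\min\Bigl\{1,\Bigl(2-\frac\sigma\varepsilon\Bigr)_+\Bigr\}
               +\varepsilon(3-\sigma)_+^2,\\
 z(\sigma)=\int_\sigma^\infty\zeta(\tau)\,d\tau,\qquad
 w^\pm=\delta\mu(W\pm z).
\end{gather*}
Then $0\leq z\leq11L\varepsilon$ and $\mathcal Tz=-2(n-1)\zeta$. Since
$\kappa(n-1)\mu=\kappa-1$, formula \eqref{eq:residual-polar} gives
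\[
 \frac{\mathcal R[w^\pm]}{\delta(\kappa-1)}=\mp2\zeta+E_1+E_2,
\]
where
\[
 E_1=\frac{\Psi(X)-\langle X\omega,\omega\rangle}\delta-f,\qquad
 E_2=\frac{Q[w^\pm]}{\delta(\kappa-1)}.
\]
Let $C'$ denote constants that depend only on $L$ and $\varepsilon$. From
$\frac\mu{\kappa-1}=\frac1{N-1}$ and $\frac{\kappa\mu^2}{\kappa-1}\leq1$, we get
$|E_2|\leq C'(\delta+N^{-1})$. For $\varepsilon<\sigma<\frac52$,
Lemma~\ref{lem:expansion} gives $|E_1|\leq C'\delta$. For $\sigma<\varepsilon$, we
use
\[
 Dz=-2\zeta\xi,\quad D^2z=-2\zeta I-4\zeta'\xi\otimes\xi,\quad
 \zeta\leq10L,\quad|\zeta'|\leq6.
\]
They show that $X=X_0(\xi)+\delta(Y+kI)$ with $k=\pm2\mu\zeta$ and $\|Y\|\leq C$,
because $L\varepsilon\leq1$ and $L\delta\leq1$. Hence $|E_1|\leq C_1$ for
$\sigma<\varepsilon$, where $C_1$ is absolute and, in particular, independent
of $L$.

Fix $L=C_1+1$, and then $\varepsilon$ with $22L\varepsilon\leq\min\{1,c_0/4\}$.
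We have $2\zeta\geq2L$ for $\sigma<\varepsilon$ and $2\zeta\geq\varepsilon/2$ for
$\sigma<\frac52$. For small $\delta$ and large $N$, it follows that
$\pm\mathcal R[w^\pm]\leq0$ almost everywhere in $\{\sigma<\frac52\}$.

For $\sigma>\frac52$, the functions
$w^\pm=\pm\frac13\delta\mu\varepsilon(3-\sigma)_+^3$ are radial. If $\delta$ is
small, the radial eigenvalue of $X$ is positive and the others are negative, so
$E_1=0$. Also $|E_2|\leq C\varepsilon(3-\sigma)_+/N$. Thus
\[
 \pm\frac{\mathcal R[w^\pm]}{\delta(\kappa-1)}
 \leq-2\varepsilon(3-\sigma)_+^2+\frac{C\varepsilon}N(3-\sigma)_+
 \leq\frac C{N^2}.
\]
We conclude that $\pm\mathcal R[w^\pm]\leq\eta$ almost everywhere, with
$\eta=C\delta\mu/N$. Hence $t^{-\eta}Ge^{-w^+}$ is a subsolution and
$t^\eta Ge^{-w^-}$ is a supersolution. By comparison, the bounded solution with
$w_u(\cdot,1)=\delta\mu W$ satisfies
\[
 |w_u-\delta\mu W|\leq\delta\mu\Bigl(\frac{c_0}8+\frac{C\log t}N\Bigr).
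\]
In the present case $\mu\geq N^{-3}$, so $\log t_*\leq5\log N$. For large $N$,
\eqref{eq:dip} follows from \eqref{eq:gain}.

\smallskip\noindent\emph{Case 2: $\kappa-1<n^{-2}$.}
Here $N\leq n+1$, so $n$ is large, and $\mu\sim\frac{\kappa-1}n$. All limits as
$n\to\infty$ below are uniform in $\kappa$. Put
\[
 f_\delta(\xi)=\Psi(X_0(\xi))-\frac\sigma4+\frac12.
\]
This function is nonnegative, $C$-Lipschitz, and supported in $\{\sigma\leq2\}$.
The maximum defining $\Psi(X_0(\xi))$ is attained in a plane containing
$\mathbf e$ and $\xi$. Hence $f_\delta(\xi)=\hat f_\delta(\xi_1,\sigma)$, with
$\hat f_\delta$ independent of $n$. By Lemma~\ref{lem:expansion},
$f_\delta/\delta\to f$ boundedly on $\{\sigma>0\}$ as $\delta\downarrow0$.

Let $Z=(Z_1,Z')$ be a standard Gaussian vector in $\R^n$. The semigroup generated
by $\kappa\Delta-\frac12\langle\xi,D\rangle$ is
\[
 P_\tau f_\delta(\xi)
 =\mathbb E\,f_\delta\bigl(e^{-\tau/2}\xi+\sqrt{2\kappa(1-e^{-\tau})}\,Z\bigr).
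\]
Differentiation and Gaussian integration by parts give
\[
 |DP_\tau f_\delta|\leq Ce^{-\tau/2},\qquad
 \|D^2P_\tau f_\delta\|\leq Ce^{-\tau}(1-e^{-\tau})^{-1/2}.
\]
Therefore $w=(\kappa-1)\int_0^{\log t}P_\tau f_\delta\,d\tau$ satisfies
$|Dw|+\|D^2w\|\leq C(\kappa-1)$. The last bracket in \eqref{eq:residual} differs
from $f_\delta(\xi)$ by at most $C(|Dw|+\|D^2w\|)$, so
$|\mathcal R[w]|\leq C(\kappa-1)^2$. By comparison, the bounded solution with
$w_u(\cdot,1)=0$ satisfies, for $1\leq t\leq t_*$,
\begin{equation}\label{eq:OU-error}
 |w_u-w|\leq C(\kappa-1)^2\log t_*
 \leq C(\kappa-1)^2\log\frac1{\kappa-1}=o(\mu).
\end{equation}
Since $f_\delta\geq0$,
\begin{equation}\label{eq:OU-gain}
 w(\xi_*,t_*)-w(\theta\xi_*,\theta^2t_*)\geq(\kappa-1)\int_0^{\log t_*}
 \bigl(P_\tau f_\delta(\xi_*)-P_\tau f_\delta(\theta\xi_*)\bigr)\,d\tau.
\end{equation}
For $\tau\geq\frac8n$ and $\xi\in\R\mathbf e$, the support condition gives
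\[
 |DP_\tau f_\delta(\xi)|\leq Ce^{-\tau/2}\,\mathbb P\bigl(|Z'|^2\leq n/4\bigr)
 \leq Ce^{-\tau/2}e^{-cn}.
\]
These times contribute $o(\mu)$ to \eqref{eq:OU-gain}. For $\tau=\tau'/n$ and
$\xi=r\mathbf e$, the argument of $f_\delta$ in $P_\tau f_\delta(\xi)$ has first
coordinate tending to $r$ and squared norm tending to $r^2+2\tau'$, in
probability. Hence, for $0<r<1$,
\[
 n\int_0^{8/n}P_\tau f_\delta(r\mathbf e)\,d\tau\longrightarrow
 V_\delta(r):=\frac12\int_{r^2}^2\hat f_\delta(r,\sigma)\,d\sigma.
\]
By dominated convergence and \eqref{eq:W},
\[
 \lim_{\delta\downarrow0}\frac{V_\delta(r)}\delta
 =\frac18\int_{r^2}^2(2-\sigma)\frac{r^4}{\sigma^2}\,d\sigma
 =\lim_{n\to\infty}W(r\mathbf e).
\]
In view of \eqref{eq:gain},
$V_\delta(|\xi_*|)-V_\delta(\theta|\xi_*|)\geq\frac34c_0\delta$ for small $\delta$.
For large $n$, \eqref{eq:OU-error} and \eqref{eq:OU-gain} now give \eqref{eq:dip}.
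\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N\geq N_1$, and take $u$ from Proposition~\ref{prop:solution}. Write
$\gamma=\gamma(F_\delta)$, so that $0<\gamma\leq N$ by \eqref{eq:trivial} and
Theorem~\ref{thm:upper}. Choose
\[
 t=t_*,\quad s=\theta^2t_*,\quad x=\sqrt t\,\xi_*,\quad y=\theta^2x.
\]
Then $y/\sqrt s=\theta\xi_*$ and
$\frac{|x|^2}{4t}-\frac{|y|^2}{4s}=\frac{|x-y|^2}{4(t-s)}$. Apply
\eqref{eq:harnack} with the time origin at $1$. The Gaussian terms cancel, and
for $s\geq2$ inequality \eqref{eq:dip} gives
\[
 \frac N2\log\frac1{\theta^2}+\frac12c_0\delta\mu
 \leq\gamma\log\frac{t-1}{s-1}
 \leq\gamma\log\frac1{\theta^2}+\frac{2N}s.
\]
Since $\frac{2N}s=\frac{2\mu}{\theta^2N}$, we obtain
$\gamma-\frac N2\geq c\mu\geq c\nu$ for all $N\geq N_0$, with $N_0$ absolute.
After increasing $N_0$, the upper bound in Proposition~\ref{prop:pucci} shows
that $\gamma(F_\delta)>\alpha(\M^-)$ in this range.

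For $N<N_0$, take $F=\M^-$. By \eqref{eq:trivial} and
Proposition~\ref{prop:pucci}, $\gamma(F)\geq\frac N2+\frac\nu4(8N_0)^{-N_0}$.
Since $\nu=\frac{\Lambda-\lambda}{n\Lambda}$, this proves \eqref{eq:lower} in all
cases.
\end{proof}

\end{document}
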